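\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}

\begin{document}

\title[Accurate eigenvectors of oscillatory matrices]{Relative perturbation theory for oscillatory matrices\\ and accurate computation of their eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bidiagonal factors of an oscillatory matrix, however far from normal, are shown to determine its dominant invariant subspaces with a condition number bounded by a power of the order divided by a relative eigenvalue gap. Floating point algorithms of cubic cost are given for the Schur vectors and for the eigenvectors, with error bounds in terms of relative gaps and with exact oscillation properties. This answers a question of Koev. The weights of multiple Gauss quadratures are obtained to high relative accuracy.
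\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the eigenvector problem for totally nonnegative matrices that need not be symmetric. We show how well the eigenvectors are determined by a bidiagonal factorization, and we compute them in fixed precision without losing their oscillation properties.

A conventional eigensolver commits errors that are small only when compared with the norm of the matrix. For Vandermonde, Cauchy and many other totally nonnegative matrices, such errors wipe out the small eigenvalues and their eigenvectors. Demmel and Kahan \cite{DK} found that this loss can be avoided for bidiagonal matrices: each singular value can be computed with a small relative error, and each singular vector with an error inversely proportional to a \emph{relative} gap. The same standard has since been reached for many classes of singular value problems and symmetric eigenproblems, cf.\ the surveys \cite{DDHK,Drmac}. Symmetric totally nonnegative matrices are among them \cite{DopicoKoev06}.

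For nonsymmetric matrices the decisive step is due to Koev \cite{Koev05}, who computed all the eigenvalues of a nonsingular totally nonnegative matrix to high relative accuracy from its bidiagonal factors. Products, Schur complements and the $QR$ factorization were treated in \cite{Koev07}, and singular matrices in \cite{Koev19,HuangXue}. Among the open problems of \cite{Koev07} is that of computing accurate eigenvectors, in such a way that the $k$-th one has $k-1$ sign changes and the eigenvector matrix has a factorization $LU$ with $L$ and $U^{-1}$ totally nonnegative. An algorithm that preserves the sign count had been announced in \cite{KoevTalk}, and Dopico and Koev \cite{DopicoKoev08} characterized the eigenvector matrices through their bidiagonal factorizations. However, we know of no published error analysis for these eigenvectors in the nonsymmetric case, nor of a perturbation bound for them in terms of relative gaps.

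In this paper $A$ is an oscillatory matrix of order $n\geqslant2$, with eigenvalues $\lambda_1>\dots>\lambda_n>0$, eigenvectors $x_1,\dots,x_n$, and relative gaps
\begin{align*}
g_k&\coloneqq1-\frac{\lambda_{k+1}}{\lambda_k}, & g_0&\coloneqq g_n\coloneqq1, & \gamma_k&\coloneqq\min(g_{k-1},g_k).
\end{align*}
We prove that relative changes of size $\varepsilon$ in the minors of $A$ change every Pl\"ucker coordinate of $\operatorname{span}(x_1,\dots,x_k)$ by a relative amount $O(k(n-k)\varepsilon/g_k)$. No measure of nonnormality enters this bound. Koev's problem is then solved in Theorem \ref{teo:main}. With unit roundoff $u$, and $O(n^3+n^2\log(1/u))$ operations, we obtain the bidiagonal factors of $L$ and $U^{-1}$ to high relative accuracy, all the Schur vectors with errors $O(n^5u/\gamma_k)$, and all the eigenvectors with the right number of sign changes. The eigenvector bound carries one more factor, which is at most $3$ for symmetric matrices and cannot be omitted in general. With $O(n^3)$ further operations, any given eigenvector is also obtained with an error bound for each of its entries. As an application we compute the weights of multiple Gauss quadratures.

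Three difficulties had to be overcome. The Pl\"ucker coordinates form the Perron vector of a matrix of order $\binom nk$, so a perturbation bound must not involve this order; we derive one from the mixing time of a Markov chain. Next, the reduction in \cite{Koev05} uses both totally nonnegative factors and their inverses, and undoing it involves cancellation; we triangularize $A$ by a similarity that is itself totally nonnegative. Finally, an eigenvector changes sign, so some subtractions must be performed; we arrange that each of them is absorbed by a small relative change of a positive parameter.

The rest of this introduction collects the classical results that will be used, and fixes the model of arithmetic.

\subsection{Oscillation and sign variation}
We write $[k]\coloneqq\{1,\dots,k\}$, and $M(I,J)$ for the minor of $M$ with rows $I$ and columns $J$. The minors of order $k$ form the compound matrix $M^{(k)}$, and $(MN)^{(k)}=M^{(k)}N^{(k)}$ by the Cauchy--Binet formula. For $k$-sets listed in increasing order, $I\leqslant J$ means that $i_l\leqslant j_l$ for all $l$. If $M$ is lower triangular, then $M(I,J)=0$ unless $J\leqslant I$. A Pl\"ucker vector of a subspace is the vector of maximal minors of a basis. Thus
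\[
p_k(M)\coloneqq\big(M(I,[k])\big)_{I},\qquad p_0(M)\coloneqq1,
\]
is a Pl\"ucker vector of the span of the first $k$ columns of a nonsingular $M$.

A matrix is totally nonnegative (TN) if all its minors are nonnegative, and totally positive if they are positive. A TN matrix is oscillatory if one of its powers is totally positive; equivalently, if it is nonsingular and its first subdiagonal and superdiagonal are positive, cf.\ \cite{GK,FJ}. If $B,C$ are nonsingular and TN and $BC$ is oscillatory, then so is $CB$, because $(CB)^{t+1}=C(BC)^tB$. All these classes are invariant under transposition and under $M\mapsto\Omega M\Omega$, where $\Omega$ reverses the order of the coordinates.

Let $S^-(x)$ and $S^+(x)$ be the least and the greatest number of sign changes of $x$ when signs are assigned to its zero entries. We say that $x$ has \emph{exactly} $j$ sign changes if $S^-(x)=S^+(x)=j$.

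\begin{teo}[Gantmacher--Krein]\label{teo:GK} See \cite{GK}, and also \cite{Karp} for the second part.
\begin{enumerate}
\item The eigenvalues of an oscillatory matrix $A$ are positive and simple. The span of $x_1,\dots,x_k$ has a positive Pl\"ucker vector. It is the Perron vector of the primitive matrix $A^{(k)}$, with Perron root $\lambda_1\cdots\lambda_k$.
\item Let $\X\subset\R^n$ be a subspace of dimension $k$ with a positive Pl\"ucker vector, and let $x\neq0$. Then $S^+(x)\leqslant k-1$ if $x\in\X$, and $S^-(x)\geqslant k$ if $x\perp\X$.
\end{enumerate}
\end{teo}

\subsection{Bidiagonal factorizations}
The \emph{elementary factors} are $E_i(t)\coloneqq\Id+te_{i+1}e_i^\top$ and $F_i(t)\coloneqq E_i(t)^\top$, with a \emph{multiplier} $t\geqslant0$, and the positive diagonal matrices that differ from $\Id$ in one entry. A \emph{word} is a product of such factors, stored through their parameters.

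\begin{teo}[Whitney, Loewner, Gasca--Pe\~na]\label{teo:BD} See \cite{GP} and \cite[Chapter 2]{FJ}. Every nonsingular TN matrix has a \emph{standard form} $MDN^\top$, where $D$ is positive diagonal and both $M$ and $N$ are words of the shape
\begin{align*}
&K_1K_2\cdots K_{n-1}, & K_j&=E_{n-1}(m_{n-1,j})E_{n-2}(m_{n-2,j})\cdots E_j(m_{j,j}).
\end{align*}
For such a word $M$ and $a+j\leqslant n$,
\begin{align}\label{eq:initial}
f(a,j)\coloneqq M(\{a+1,\dots,a+j\},[j])=\prod_{l=1}^{j}\prod_{s=0}^{a-1}m_{l+s,l}.
\end{align}
If all its multipliers are positive, then $M(I,J)>0$ whenever $J\leqslant I$.
\end{teo}

\subsection{Floating point arithmetic and relative errors}
We use the usual model \cite{Higham}. The four operations and the square root have relative error at most $u$, comparisons are exact, and there is no overflow or underflow. Costs count these operations. Constants in $O(\cdot)$ are absolute, norms are Euclidean, and $n^5u$ is assumed to be smaller than a suitable absolute constant.

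\begin{defi}[Relative closeness]
For $a,b\geqslant0$ we write $a\approx_\varepsilon b$ if $e^{-\varepsilon}b\leqslant a\leqslant e^\varepsilon b$. For nonnegative vectors the relation is required of all entries. For TN matrices it is required of \emph{all minors}.
\end{defi}

Related matrices have the same vanishing minors. In particular, if one of them is oscillatory, so is the other. We denote by $P_\X$ the orthogonal projector on $\X$.

\begin{lemma}\label{lem:calculus}
\begin{enumerate}
\item If $M\approx_\varepsilon M'$ and $N\approx_{\varepsilon'}N'$, then $MN\approx_{\varepsilon+\varepsilon'}M'N'$.
\item Elementary factors of the same kind are related by $\approx_\varepsilon$ if their parameters are. Nonnegative bidiagonal matrices are related by $\approx_{n\varepsilon}$ if their entries are related by $\approx_\varepsilon$.
\item Let $M,M'$ be lower unitriangular and TN, with $p_k(M')\approx_\varepsilon p_k(M)>0$ for all $k$. Then their multipliers are positive and related by $\approx_{4\varepsilon}$, and $M\approx_{2n^2\varepsilon}M'$.
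\item If $\X,\X'$ have nonnegative Pl\"ucker vectors $p\approx_\varepsilon p'$ and $\varepsilon\leqslant1$, then $\|P_\X-P_{\X'}\|\leqslant2\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the Cauchy--Binet formula. Part (2) holds because every nonzero minor of a bidiagonal matrix is a product of entries. For (3), equation \eqref{eq:initial} gives
\[
m_{j+a-1,j}=\frac{f(a,j)f(a-1,j-1)}{f(a-1,j)f(a,j-1)},
\]
and there are $n(n-1)/2$ multipliers. In (4) we have $\|p-p'\|\leqslant2\varepsilon\|p\|$, so $\sin\angle(p,p')\leqslant2\varepsilon$. Since $\cos\angle(p,p')$ is the product of the cosines of the principal angles between $\X$ and $\X'$, none of these angles exceeds $\angle(p,p')$.
\end{proof}

Parts (1) and (2) will be used without mention.

\section{Dominant subspaces and triangular factors}

We first encode the right and left eigenvectors in two triangular matrices.

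\begin{defi}[Dominant subspaces]
Let $\X_k\coloneqq\operatorname{span}(x_1,\dots,x_k)$, and let $\Y_k$ be the corresponding subspace for $A^\top$. Their positive Pl\"ucker vectors, with coordinate $1$ at $[k]$, are $\xi_k$ and $\eta_k$. We denote by $L$ and $W$ the lower and upper unitriangular matrices such that $p_k(L)=\xi_k$ and $p_k(W^\top)=\eta_k$ for all $k$.
\end{defi}

Thus $L$ is the lower factor in the Gauss factorization of any eigenvector matrix $[x_1\,\cdots\,x_n]$. Notice that $\Y_{k-1}^\perp=\operatorname{span}(x_k,\dots,x_n)$, so that
\begin{align}\label{eq:intersection}
\R x_k=\X_k\cap\Y_{k-1}^\perp.
\end{align}
The next result is classical, cf.\ \cite{Cryer}.

\begin{pro}\label{pro:LR}
The matrices $L$ and $W$ are TN with positive multipliers. The matrices $L^{-1}AL$ and $WAW^{-1}$ are TN, respectively upper and lower triangular, with diagonal $\lambda_1,\dots,\lambda_n$.
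\end{pro}
\begin{proof}
Put $A_0=A$, write $A_t=B_tC_t$ with $B_t$ lower unitriangular and $C_t$ upper triangular, and put $A_{t+1}=C_tB_t$. All these matrices are TN by Theorem \ref{teo:BD}. The product $M_t=B_0\cdots B_{t-1}$ is the lower factor of $A^t$, and $A_t=M_t^{-1}AM_t$. By the Perron--Frobenius theorem, $p_k(M_t)=p_k(A^t)/A^t([k],[k])$ tends to $\xi_k$. The entries of $M_t$ are among these minors, so $M_t\to L$. Hence $L$ and $L^{-1}AL$ are TN. The triangular form follows from the invariance of the $\X_k$, and the multipliers are positive by \eqref{eq:initial}. For $W$, use $A^\top$.
\end{proof}

\begin{pro}\label{pro:LV}
Let $\hat L$ and $\hat W$ be lower and upper unitriangular with positive multipliers, and let $\hat V$ be the upper unitriangular factor of $\hat W\hat L$. Then $\hat V$ is TN with positive multipliers. The $k$-th column of $\hat L\hat V^{-1}$ lies in the span of the first $k$ columns of $\hat L$, and is annihilated by the first $k-1$ rows of $\hat W$.
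\end{pro}
\begin{proof}
The matrix $G=\hat W\hat L$ is totally positive, because in the Cauchy--Binet sum for $G(I,J)$ the term indexed by the largest $k$-set is positive. We have $\hat V([k],J)=G([k],J)/G([k],[k])>0$, and \eqref{eq:initial} applies. The last claim holds because $\hat V^{-1}$ is upper triangular and $G\hat V^{-1}$ is lower triangular.
\end{proof}

We write $V$ for the upper unitriangular factor of $WL$. By \eqref{eq:intersection}, $LV^{-1}$ is an eigenvector matrix of $A$.

\section{A Markov chain on the minors}

In this section and the next, $k\in\{1,\dots,n-1\}$ is fixed. We abbreviate $\xi=\xi_k$, $\eta=\eta_k$, $\rho=\lambda_1\cdots\lambda_k$ and $\ell=k(n-k)$. The smallest and largest $k$-sets are $I_-=[k]$ and $I_+$. The rank $r(I)\coloneqq\sum_l(i_l-l)$ is strictly increasing in $I$ and runs from $0$ to $\ell$.

\begin{defi}[Compound chain]
We consider the stochastic matrix and stationary distribution
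\begin{align*}
\mathsf P(I,J)&\coloneqq\frac{A(I,J)\xi(J)}{\rho\,\xi(I)}, & \pi(I)&\coloneqq\frac{\eta(I)\xi(I)}{\eta^\top\xi}.
\end{align*}
\end{defi}

We begin with the two extreme initial states. The argument is an intertwining with an absorbing chain, in the manner of Diaconis and Fill \cite{DF}.

\begin{lemma}[Extreme states]\label{lem:extreme}
The total variation distance from $\mathsf P^t(I_\pm,\cdot)$ to $\pi$ is at most $2^\ell e^{-g_kt/2}$.
\end{lemma}
\begin{proof}
Let $R=WAW^{-1}$ and $\varphi=W^{(k)}\xi>0$. Then $R^{(k)}\varphi=\rho\varphi$, so by Proposition \ref{pro:LR}
\[
\mathsf Q(I,J)\coloneqq\frac{R(I,J)\varphi(J)}{\rho\,\varphi(I)}
\]
is stochastic. Row $I_+$ of $W^{(k)}$ is a coordinate vector and row $I_-$ is $\eta^\top$. Therefore $\varphi(I_+)=\xi(I_+)$, $\varphi(I_-)=\eta^\top\xi$, and
\[
A^t(I_+,J)=(WA^t)(I_+,J)=(R^tW)(I_+,J)\geqslant R^t(I_+,I_-)\,\eta(J).
\]
This says that $\mathsf P^t(I_+,J)\geqslant\mathsf Q^t(I_+,I_-)\pi(J)$. The distance is thus at most $1-\mathsf Q^t(I_+,I_-)$.

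As $R$ is lower triangular, $\mathsf Q(I,J)=0$ unless $J\leqslant I$. For $I\neq I_-$ we have $\mathsf Q(I,I)=\rho^{-1}\prod_{i\in I}\lambda_i\leqslant1-g_k$. Put $\psi(I)=2^{r(I)}$ for $I\neq I_-$, and $\psi(I_-)=0$. Every move of the chain at least halves $\psi$, so $\mathsf Q\psi\leqslant(1-g_k/2)\psi$. Hence $1-\mathsf Q^t(I_+,I_-)\leqslant(\mathsf Q^t\psi)(I_+)\leqslant2^\ell e^{-g_kt/2}$. For $I_-$, apply the result to $\Omega A\Omega$.
\end{proof}

\begin{lemma}[Monotonicity]\label{lem:monotone}
There is a random order preserving map $\Phi$ of the $k$-sets such that $\Phi(I)$ has distribution $\mathsf P(I,\cdot)$ for every $I$.
\end{lemma}
\begin{proof}
Write $A$ as a word $G_1\cdots G_N$, and let $h_j=(G_{j+1}\cdots G_N)^{(k)}\xi$. These are positive Pl\"ucker vectors, with $h_N=\xi$ and $h_0=\rho\xi$. Hence $\mathsf P$ is the product of the stochastic matrices $G_j(I,J)h_j(J)/h_{j-1}(I)$, and it is enough to treat one of them. A diagonal factor gives the identity, and $F_i$ reduces to $E_{n-i}$ by reversal. So let $G_j=E_i(t)$ and $h=h_j$.

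The only possible move is from $S\cup\{i+1\}$ to $S\cup\{i\}$, where $S$ avoids $i$ and $i+1$. The odds of moving against staying are
\[
o(S)=t\,\frac{h(S\cup\{i\})}{h(S\cup\{i+1\})}.
\]
Draw a single number uniformly in $[0,1]$, and let each state move if this number is less than its probability of moving. Let $I\leqslant I'$. The order can be lost only if $I'$ moves, $I$ does not, and $i+1$ occupies the same position in both sets. In that case $i\notin I'$ implies $i\notin I$. Thus $I=S\cup\{i+1\}$ and $I'=S'\cup\{i+1\}$, where $S\leqslant S'$ avoid $i,i+1$ and have equally many elements below $i$. It suffices to show that $o(S)\geqslant o(S')$.

We pass from $S$ to $S'$ by repeatedly adding $1$ to the last element that differs from its counterpart. All the intermediate sets avoid $i,i+1$. For one step, from $Z\cup\{a\}$ to $Z\cup\{a+1\}$, write $h_{b,c}=h(Z\cup\{b,c\})$. Whether $a+1<i$ or $a>i+1$, the three term Pl\"ucker relation reads
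\[
h_{a,i}\,h_{a+1,i+1}=h_{a,a+1}\,h_{i,i+1}+h_{a,i+1}\,h_{a+1,i}.
\]
Consequently $h_{a,i}/h_{a,i+1}\geqslant h_{a+1,i}/h_{a+1,i+1}$, as required.
\end{proof}

The two lemmas are combined by the sandwiching argument for monotone chains, cf.\ \cite{PW}. We write $\operatorname{osc}h\coloneqq\max h-\min h$.

\begin{pro}[Mixing time]\label{pro:mixing}
For $t=\lceil5\ell/g_k\rceil$ and every real vector $h$, we have $\operatorname{osc}(\mathsf P^th)\leqslant\frac12\operatorname{osc}h$.
\end{pro}
\begin{proof}
Let $\Phi_t$ be the composition of $t$ independent copies of $\Phi$. It is a constant map unless $r(\Phi_t(I_+))-r(\Phi_t(I_-))\geqslant1$. This difference is nonnegative, and by Lemma \ref{lem:extreme} its expectation is at most $2\ell\,2^\ell e^{-5\ell/2}\leqslant(4e^{-5/2})^\ell<\frac12$. So $\Phi_t$ is constant with probability at least $\frac12$. Since $(\mathsf P^th)(I)$ is the expectation of $h(\Phi_t(I))$, the claim follows.
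\end{proof}

\section{Relative perturbation theorem}

Fast mixing is known to limit the sensitivity of a Markov chain, cf.\ \cite{Mitrophanov}. Here it converts a small residual into a small error in each coordinate.

\begin{teo}[Residual bound]\label{teo:residual}
Let $z\geqslant0$ be a nonzero vector such that $A^{(k)}z\approx_\varepsilon\theta z$ for some $\theta>0$. Then $z>0$. If moreover $\ell\varepsilon/g_k\leqslant1/100$, then
\begin{align*}
\frac{z}{z([k])}&\approx_\delta\xi_k, & \delta&=\frac{60\,k(n-k)\,\varepsilon}{g_k}.
\end{align*}
\end{teo}
\begin{proof}
Iterating, $(A^{(k)})^tz\approx_{t\varepsilon}\theta^tz$. The left side is positive for large $t$, so $z>0$. Multiplication by $\eta^\top$ gives $\theta\approx_\varepsilon\rho$. Hence $h(I)\coloneqq z(I)/\xi(I)$ satisfies $\mathsf Ph\approx_{2\varepsilon}h$. With $t\leqslant6\ell/g_k$ as in Proposition \ref{pro:mixing}, we get $\mathsf P^th\approx_ah$ for $a=12\ell\varepsilon/g_k\leqslant0.12$. Therefore
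\[
e^{-a}\max h-e^a\min h\leqslant\operatorname{osc}(\mathsf P^th)\leqslant\tfrac12(\max h-\min h),
\]
and so
\[
\frac{\max h}{\min h}\leqslant\frac{2e^a-1}{2e^{-a}-1}\leqslant\frac{e^{2a}}{e^{-3a}}=e^\delta.\qedhere
\]
\end{proof}

\begin{coro}[Perturbation of the dominant subspaces]\label{coro:perturbation}
Let $\tilde A\approx_\varepsilon A$ and $\ell\varepsilon/g_k\leqslant1/100$. With $\delta$ as above, the dominant subspaces of $\tilde A$ satisfy
\begin{align*}
\tilde\xi_k&\approx_\delta\xi_k, & \tilde\eta_k&\approx_\delta\eta_k, & \|P_{\tilde\X_k}-P_{\X_k}\|&\leqslant2\delta.
\end{align*}
\end{coro}
\begin{proof}
Take $z=\tilde\xi_k$, do the same for the transposes, and use Lemma \ref{lem:calculus}(4).
\end{proof}

\begin{rem}
If the $n^2$ parameters of a standard form are changed within $\approx_\tau$, the corollary applies with $\varepsilon=n^2\tau$. The Schur vectors $z_1,\dots,z_n$, obtained by orthonormalizing $x_1,\dots,x_n$, satisfy $z_kz_k^\top=P_{\X_k}-P_{\X_{k-1}}$. So $z_k$ turns by an angle $O(n^4\tau/\gamma_k)$, whatever the condition numbers of $A$ and of its eigenvector matrix.
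\end{rem}

\section{Eigenvectors as intersections of positive subspaces}

We now express the intersection \eqref{eq:intersection} in Pl\"ucker coordinates. Here $k\in\{1,\dots,n\}$.

\begin{defi}[Intersection vector and envelope]
Let $p$ and $q$ be positive Pl\"ucker vectors of subspaces $\X$ and $\Y$ of dimensions $k$ and $k-1$. With sums over $(k-1)$-sets $J$, we put $Z\coloneqq\sum_{J\not\ni1}q(J)p(J\cup\{1\})$ and
\begin{align*}
x[p,q](i)&\coloneqq\frac1Z\sum_{J\not\ni i}(-1)^{\#\{j\in J:\,j<i\}}q(J)p(J\cup\{i\}), &
\omega[p,q](i)&\coloneqq\frac1Z\sum_{J\not\ni i}q(J)p(J\cup\{i\}).
\end{align*}
\end{defi}

\begin{pro}\label{pro:line}
The space $\X\cap\Y^\perp$ is the line spanned by $x[p,q]$. This vector has first entry $1$ and exactly $k-1$ sign changes.
\end{pro}
\begin{proof}
Let $X$ and $Y$ be basis matrices with maximal minors $p$ and $q$. By the Cauchy--Binet formula, $\det\big([v\;\,Y]^\top X\big)=Z\,v^\top x[p,q]$ for all $v\in\R^n$. The left side vanishes if $v\in\Y$ or $v\perp\X$, so $x[p,q]\in\X\cap\Y^\perp$. It does not vanish for $v=e_1$, so $Y^\top X$ has rank $k-1$ and the intersection is a line. Theorem \ref{teo:GK} gives $k-1\leqslant S^-\leqslant S^+\leqslant k-1$.
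\end{proof}

From now on we normalize $x_k(1)=1$, so that $x_k=x[\xi_k,\eta_{k-1}]$. Let $\Pi_j$ be the spectral projector of $A$ on $\X_j$, and put
\begin{align*}
\omega_k&\coloneqq\omega[\xi_k,\eta_{k-1}], & \kappa_k&\coloneqq1+2\min\big(\|\Pi_{k-1}\|,\|\Id-\Pi_k\|\big).
\end{align*}

\begin{pro}[Error bounds for eigenvectors]\label{pro:vector}
\begin{enumerate}
\item If $v$ is a unit vector with $\|v-P_{\X_k}v\|\leqslant s$ and $\|P_{\Y_{k-1}}v\|\leqslant s$, then $\sin\angle(v,x_k)\leqslant\kappa_ks$.
\item Let $p\approx_\delta\xi_k$ and $q\approx_\delta\eta_{k-1}$ be Pl\"ucker vectors, with $\delta\leqslant1/4$. Then $x=x[p,q]$ satisfies
\begin{align*}
|x(i)-x_k(i)|&\leqslant7\delta\,\omega_k(i),\quad i\in[n], & \sin\angle(x,x_k)&\leqslant2\delta\kappa_k.
\end{align*}
\end{enumerate}
\end{pro}
\begin{proof}
(1) Let $w=P_{\X_k}v$. Then $w-\Pi_{k-1}w\in\R x_k$ and $\|P_{\Y_{k-1}}w\|\leqslant2s$. Since $\Pi_{k-1}=\Pi_{k-1}P_{\Y_{k-1}}$, the distance from $v$ to $\R x_k$ is at most $s+2s\|\Pi_{k-1}\|$. Next let $w=v-P_{\Y_{k-1}}v$. Then $\Pi_kw\in\R x_k$, and $w$ is within $2s$ of $\X_k$, which is the kernel of $\Id-\Pi_k$. This gives the bound $s+2s\|\Id-\Pi_k\|$.

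(2) Each term $q(J)p(J\cup\{i\})/Z$ changes within $\approx_{4\delta}$, and $e^{4\delta}-1\leqslant7\delta$. The second bound follows from (1) and Lemma \ref{lem:calculus}(4).
\end{proof}

\begin{rem}\label{rem:envelope}
We have $\omega_k(i)=|x_k(i)|$ if $i\in\{1,n\}$ or $k\in\{1,n\}$. In these cases the entrywise estimate is a relative error bound. Under a positive diagonal similarity $\omega_k$ scales as $x_k$ does, so that estimate is unaffected by the grading of $A$. If $A$ is symmetric, then $\kappa_k\leqslant3$.
\end{rem}

\begin{rem}
Neither the gap nor the factor $\kappa_k$ can be omitted. For $\left[\begin{smallmatrix}1&s\\s&1\end{smallmatrix}\right]$ with $0<\varepsilon\ll s\ll1$, adding $\varepsilon$ to the first entry turns the eigenvectors by an angle of order $\varepsilon/g_1$. Next let
\[
A=\begin{bmatrix}3&1/\mu&0\\ \mu&3&\mu\\0&1/\mu&3\end{bmatrix},\qquad\mu\geqslant1.
\]
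Its eigenvalues are $3$ and $3\pm\sqrt2$, and $x_2=(1,0,-1)^\top$. Adding a small $\varepsilon\leqslant1/\mu$ to the first entry gives $\tilde A\approx_{O(\varepsilon)}A$, with $\tilde x_2(2)=-\frac12\mu\varepsilon(1+O(\varepsilon))$. Here $\kappa_2$ and $\omega_2(2)$ are $O(\mu)$. So both bounds of Proposition \ref{pro:vector}(2) are attained up to constants.
\end{rem}

\section{Products of elementary factors and reduction to Jacobi form}

We turn to the algorithms. The following updating procedure is Koev's \cite{Koev05,Koev07}. We recall it because we need its effect on all the minors.

\begin{lemma}[Updating a standard form]\label{lem:update}
Let $M$ be given in standard form, and let $G$ be an elementary factor. With $O(n)$ operations one computes a standard form of a matrix $M'\approx_{O(nu)}MG$. If $G$ is lower triangular, the zero multipliers of the upper factor remain zero. If $G=E_i(t)$, the only blocks of the lower factor that change are $K_i$ and $K_{i+1}$. The transposed statements hold for $GM$.
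\end{lemma}
\begin{proof}
We use the following identities, where $D_i(s)$ is diagonal with entries $s,1/s$ in positions $i,i+1$ and $1$ elsewhere:
\begin{align}
F_i(a)E_i(b)&=E_i(b/s)D_i(s)F_i(a/s), & s&=1+ab,\label{eq:swap}\\
E_j(a)E_{j+1}(b)E_j(c)&=E_{j+1}(bc/s)E_j(s)E_{j+1}(ab/s), & s&=a+c>0.\label{eq:braid}
\end{align}
Also, $E_j(a)E_j(b)=E_j(a+b)$, and $E_i$ commutes with $F_j$ for $j\neq i$ and with $E_j$ for $|i-j|\geqslant2$. A diagonal matrix passes through $E_j$ or $F_j$ by rescaling the multiplier.

Let $G=E_i(t)$. We move it to the left through the upper and diagonal factors, carrying along the diagonal matrix created by \eqref{eq:swap}. Only the $O(n)$ multipliers of $F_{i-1},F_i,F_{i+1}$ are affected, and they are rescaled. By commutations, the lower factor equals $B_{n-1}\cdots B_1$, where $B_m=E_mE_{m+1}\cdots E_{n-1}$ and the $l$-th factor of $B_m$ comes from $K_l$. Identity \eqref{eq:braid} gives $B_mE_j=E_{j+1}B_m'$ for $m\leqslant j\leqslant n-2$. We apply this with $j=i+m-1$ for $m=1,2,\dots$, until the travelling multiplier is zero or merges at $j=n-1$. Only the $i$-th and $(i+1)$-th factors of each $B_m$ change.

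A diagonal $G$ needs only the rescalings. For $G=F_i(t)$ we transpose, and absorb $E_i(t)$ from the left in the same way, using $E_jK_l=K_l'E_{j+1}$ for $l\leqslant j\leqslant n-2$.

Each of the $O(n)$ steps replaces a bounded number of consecutive factors, by formulas free of subtractions. Its rounding errors therefore change the whole product within $\approx_{O(u)}$.
\end{proof}

In particular, a word of length $O(n^2)$ is brought to standard form with $O(n^3)$ operations, within $\approx_{O(n^3u)}$.

As in \cite{Koev05}, we reach a tridiagonal matrix by cyclic permutations of the factors. We always permute in the same direction, so that the similarity is TN.

\begin{pro}[Reduction to Jacobi form]\label{pro:Jacobi}
Let the oscillatory matrix $A$ be given by a word of length at most $4n^2$. With $O(n^3)$ operations one computes a word $Q$ of length $O(n^2)$, and lower and upper bidiagonal matrices $B$ and $C$ with positive entries in their two diagonals, such that $T=BC$ satisfies
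\[
AQ\approx_{O(n^3u)}QT.
\]
\end{pro}
\begin{proof}
Let $M$ be oscillatory and in standard form. We treat the blocks $K_1,\dots,K_{n-2}$ of its lower factor in turn. When we reach $K_j$, that factor is $E_1\cdots E_{j-1}K_j\cdots K_{n-1}$. For $i=n-1,\dots,j+1$, the leading factor $E=E_i(t)$ of $K_j$ commutes with $E_1\cdots E_{j-1}$. So the current matrix is $M_s=EM'$, where $M'$ has that multiplier set to zero. Lemma \ref{lem:update} gives $M_{s+1}\approx_{O(nu)}M'E$ without changing the blocks $K_1,\dots,K_j$ of $M'$. Thus
\[
M_sE\approx_{O(nu)}EM_{s+1},
\]
and $M_{s+1}$ is oscillatory. At the end the lower factor is $E_1\cdots E_{n-1}$, which is bidiagonal. We have obtained $MQ_1\approx_{O(n^3u)}Q_1H$, where $H$ is upper Hessenberg and $Q_1$ is the product of the factors that were moved. If $M$ is lower Hessenberg, so is every $M_s$, because $M_{s+1}$ has the same zero entries as $E^{-1}M_sE$. In that case $H$ is tridiagonal.

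Apply this procedure to a standard form of $A$. Apply it again to a standard form of the word $\Omega H\Omega$, which is lower Hessenberg, to get $\Omega H\Omega Q_2\approx_{O(n^3u)}Q_2H'$. Take $Q=Q_1\Omega Q_2\Omega$, and bring $\Omega H'\Omega$ to standard form. This matrix is tridiagonal and oscillatory, so its triangular factors are bidiagonal, with positive off-diagonal entries that are sums of multipliers. They give $B$ and $C$.
\end{proof}

\section{Perron vectors and deflation}

We triangularize $T$ by removing one Perron vector at a time. That vector is found by bisection and a twisted factorization, cf.\ \cite{PD}. Only its residual matters, so no gap appears.

\begin{lemma}[Perron vector of a Jacobi matrix]\label{lem:Perron}
Let $T=BC$ be of order $m\leqslant n$, with $B,C$ as in Proposition \ref{pro:Jacobi}. With $O(m\log(1/u))$ operations one computes $\sigma>0$ and a vector $x>0$ such that $Tx\approx_{O(mu)}\sigma x$.
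\end{lemma}
\begin{proof}
Let $a_i=T_{i,i}$, $b_i=T_{i+1,i}$, $c_i=T_{i,i+1}$, and let $\lambda\in[\tr T/m,\tr T]$ be the Perron root. Omitting terms with indices out of range, consider
\begin{align*}
d_i&=\sigma-a_i-\frac{b_{i-1}c_{i-1}}{d_{i-1}}, & d'_i&=\sigma-a_i-\frac{b_ic_i}{d'_{i+1}}, &
\nu_i&=\sigma-a_i-\frac{b_{i-1}c_{i-1}}{d_{i-1}}-\frac{b_ic_i}{d'_{i+1}}.
\end{align*}
All the $d_i$ are positive if and only if $\sigma>\lambda$, and likewise for the $d'_i$. In that case $1/\nu_i=((\sigma\Id-T)^{-1})_{i,i}>0$.

Divide each computed $d_i$ by the two factors $1+O(u)$ committed in its subtractions. The results are the exact pivots for a matrix whose entries are related by $\approx_{c_1u}$ to those of $T$, with $c_1$ absolute. The same holds for the $d_i'$. The Perron root of such a matrix is related to $\lambda$ by $\approx_{c_1u}$. So bisection locates $\lambda$ with relative error $O(u)$. Increasing the result slightly, we get $\sigma$ with $e^{c_1u}\lambda<\sigma\leqslant(1+O(u))\lambda$. For this $\sigma$ all the computed pivots are positive.

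For each $r$, the recurrences for $d_1,\dots,d_{r-1}$ and for $d'_{r+1},\dots,d'_m$ use disjoint entries. Thus a single perturbed matrix $T_r$ accounts for both. Let $\tilde\nu_r>0$ be the exact value of $\nu_r$ for $T_r$. The terms subtracted in $\tilde\nu_r$ add up to less than $\sigma$, so the computed value is $\tilde\nu_r+O(u)\sigma$. By the Neumann series, and since the spectrum of $T$ is real,
\[
\sum_{r=1}^m\frac1{\tilde\nu_r}\geqslant\tr\big(\sigma\Id-e^{-c_1u}T\big)^{-1}\geqslant\frac1{\sigma-e^{-c_1u}\lambda}.
\]
Hence the index $r$ with the least computed $\nu_r$ has $\tilde\nu_r=O(mu)\sigma$.

Put $x(r)=1$. Compute $x(i)=c_ix(i+1)/d_i$ for $i<r$, and $x(i)=b_{i-1}x(i-1)/d'_i$ for $i>r$. For $i<r$ we find
\[
\frac{(Tx)(i)}{x(i)}\approx_{O(u)}\frac{b_{i-1}c_{i-1}}{d_{i-1}}+a_i+d_i\approx_{O(u)}\sigma,
\]
and similarly for $i>r$. For $i=r$ the quotient is related by $\approx_{O(u)}$ to $\sigma-\tilde\nu_r$.
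\end{proof}

For $x>0$ in $\R^m$, let $S(x)\coloneqq\diag(x)\Sigma$, where $\Sigma=E_{m-1}(1)\cdots E_1(1)$ is the lower triangular matrix of ones. The next identity is the bidiagonal case of Siegmund's duality for monotone chains \cite{Siegmund}.

\begin{lemma}[Deflation without subtractions]\label{lem:deflation}
Let $G$ be bidiagonal with positive entries in its two diagonals, and let $x>0$. Then
\begin{align*}
GS(x)&=S(Gx)G', & G'&=\begin{bmatrix}1&*\\0&G''\end{bmatrix},
\end{align*}
where $G'$ is nonnegative and bidiagonal, and $G''$ is of the same kind as $G$. The entries of $G''$ are computed with relative errors $O(u)$ in $O(m)$ operations.
\end{lemma}
\begin{proof}
The matrix $N=\diag(Gx)^{-1}G\diag(x)$ is stochastic, and $G'=\Sigma^{-1}N\Sigma$. Let $a_i$ and $b_i$ be the diagonal and off-diagonal entries in row $i$ of $N$, a missing entry being $0$. They are computed without subtractions. The matrix $\Sigma^{-1}$ takes $f$ to $(f_1,f_2-f_1,\dots,f_m-f_{m-1})^\top$. Using $a_i+b_i=1$ we find, for $i\geqslant2$,
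\begin{align*}
(G'v)_1&=v_1, & (G'v)_i&=b_{i-1}v_{i-1}+a_iv_i, &&\text{if $G$ is lower (then $b_1=0$)},\\
(G'v)_1&=v_1+b_1v_2, & (G'v)_i&=a_{i-1}v_i+b_iv_{i+1}, &&\text{if $G$ is upper (then $b_m=0$)}.\qedhere
\end{align*}
\end{proof}

\begin{teo}[Computation of the dominant subspaces]\label{teo:flag}
Let $A$ be as in Proposition \ref{pro:Jacobi}. With $O(n^3+n^2\log(1/u))$ operations one computes the standard form of a lower unitriangular matrix $\hat L$, with positive multipliers, such that
\begin{align}\label{eq:residual}
A^{(k)}p_k(\hat L)&\approx_{O(n^3u)}\theta_k\,p_k(\hat L), & k&\in[n],
\end{align}
for some $\theta_k>0$.
\end{teo}
\begin{proof}
For $T=BC$ of order $m$, we construct by induction a word $M$ such that $p_k(TM)\approx_{O(m^3u)}\theta_kp_k(M)$ for all $k$. For $m=1$ take $M=1$. For $m>1$ take $\sigma$ and $x$ from Lemma \ref{lem:Perron}. Apply Lemma \ref{lem:deflation} to $C$ and $x$, and then to $B$ and $Cx$. This gives
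\[
TS(x)=S(Tx)B'C'\approx_{O(m^2u)}S(x)\,\sigma B'C'.
\]
The computed values of $\sigma B''$ and $C''$ define a matrix $T_+\approx_{O(mu)}\sigma B''C''$ of order $m-1$. Let $M_+$ and $\theta_k^+$ belong to $T_+$, with $\theta_0^+=1$, and put $M=S(x)(1\oplus M_+)$. Then
\begin{align*}
p_k(TM)&\approx_{O(m^2u)}S(x)^{(k)}p_k(N), & N&=\begin{bmatrix}\sigma&*\\0&\sigma B''C''M_+\end{bmatrix}.
\end{align*}
The coordinates of $p_k(N)$ vanish at the sets that do not contain $1$. The remaining ones form the vector $\sigma p_{k-1}(\sigma B''C''M_+)$. So $p_k(N)$ is related to $\sigma\theta_{k-1}^+p_k(1\oplus M_+)$, with the error of the induction hypothesis plus $O(mu)$. Each step thus adds $O(m^2u)$ to the error, and the induction closes.

Now take $Q$ and $T$ from Proposition \ref{pro:Jacobi}. Within $\approx_{O(n^3u)}$, the vector $A^{(k)}p_k(QM)$ equals $Q^{(k)}p_k(TM)$, and hence $\theta_kp_k(QM)$. The word $QM$ has length $O(n^2)$. Bring it to standard form and let $\hat L$ be the lower factor. A positive multiple of $p_k(\hat L)$ is related to $p_k(QM)$ by $\approx_{O(n^3u)}$, which proves \eqref{eq:residual}. Finally, $p_k(\hat L)>0$ by the first claim of Theorem \ref{teo:residual}, so the multipliers are positive by \eqref{eq:initial}.
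\end{proof}

We denote by $\hat W$ the transpose of the matrix obtained in this way from $A^\top$.

\section{Evaluation of the intersection vector}

It remains to evaluate $\hat L\hat V^{-1}e_k$, and direct multiplication may suffer severe cancellation. Instead, we refactor $\hat W\hat L$ as a lower times an upper triangular matrix. There the problem is solved by substitution. We then carry the solution back while undoing the refactorization.

\begin{defi}[Gates and states]
A \emph{gate} is a matrix that replaces one entry $\alpha$ of a vector by $a\alpha+b\beta$, where $\beta$ is a neighbouring entry and $a,b>0$. It is of type $E_i$ if $\alpha,\beta$ are in positions $i+1,i$, and of type $F_i$ if they are in positions $i,i+1$.

A \emph{state} of a product of gates $G_N\cdots G_1$ is a sequence of floating point vectors $v_0,\dots,v_N$, where $v_j$ differs from $v_{j-1}$ only in the entry that $G_j$ replaces. It is stored as $v_0$ and one number per gate. The gate $G_j$ is \emph{$\tau$-consistent} if $v_j=\tilde G_jv_{j-1}$ holds exactly for a gate $\tilde G_j$ of the same type, whose coefficients are related to those of $G_j$ by $\approx_\tau$.
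\end{defi}

The nonzero minors of a gate belong to $\{1,a,b\}$, so $\tilde G_j\approx_\tau G_j$. The following correction keeps the inconsistency from being amplified at each step.

\begin{lemma}[Correction]\label{lem:correction}
A $\tau$-consistent gate, with $\tau$ small, can be made $3u$-consistent by changing one coefficient within $\approx_{O(\tau+u)}$. This takes $O(1)$ operations and leaves the state unchanged.
\end{lemma}
\begin{proof}
The output is $w=\tilde a\alpha+\tilde b\beta$. Suppose that the computed $|a\alpha|$ is at least the computed $|b\beta|$, the other case being symmetric. If $\alpha=0$, then $\beta=w=0$ and nothing is needed. Otherwise replace $a$ by the computed value of $(w-b\beta)/\alpha$. Its three rounding errors make the gate $3u$-consistent. The numerator equals $\tilde a\alpha+O(\tau+u)b\beta=a\alpha(1+O(\tau+u))$, which bounds the change of $a$.
\end{proof}

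\begin{lemma}[Exchange]\label{lem:exchange}
Two adjacent gates of types $E_i$ and $F_j$, in either order, can be replaced by gates of the same types in the opposite order, changing the product within $\approx_{O(u)}$. If a state is given for which both gates are $3u$-consistent, the same can be achieved for the new gates, changing only the vector between them. The cost is $O(1)$. No arithmetic is needed, and no error is made, unless $j\in\{i,i+1\}$.
\end{lemma}
\begin{proof}
If $j\notin\{i,i+1\}$, neither gate replaces an entry that the other uses, and they commute.

Let $j=i$. The gates act on two entries by $\alpha'=a\alpha+b\beta$, followed by $\beta'=c\beta+d\alpha'$. With $s=c+bd$, these equations are equivalent to
\begin{align*}
\beta'&=s\beta+(ad)\alpha, & \alpha'&=(ac/s)\alpha+(b/s)\beta'.
\end{align*}
They define the new gates, and the state needs no new number. The coefficients are free of subtractions. So the computed ones are related by $\approx_{O(u)}$ to those derived exactly from $\tilde a,\tilde b,\tilde c,\tilde d$, and the new gates are $O(u)$-consistent.

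Let $j=i+1$. Both gates replace the same entry, by $z=a\alpha+b\beta$ followed by $w=cz+d\zeta$. The new gates are
\begin{align*}
z'&=a'\alpha+d\zeta, & w&=z'+b'\beta, & a'&=ca, & b'&=cb,
\end{align*}
and $z'$ has to be computed. For coefficients $\tilde a',\tilde b',\tilde d$ related to $a',b',d$ by $\approx_{O(u)}$, we have exactly
\[
z_*\coloneqq\tilde a'\alpha+\tilde d\zeta=w-\tilde b'\beta.
\]
Put $m_1=|a'\alpha|+|d\zeta|$ and $m_2=|w|+|b'\beta|$. We compute $z'$ as $a'\alpha+d\zeta$ if the computed $m_1$ is at most the computed $m_2$, and as $w-b'\beta$ otherwise. Then $|z'-z_*|=O(u)\min(m_1,m_2)$. Thus
\begin{align*}
z'&=\tilde a'\alpha+\tilde d\zeta+O(u)m_1, & w&=z'+\tilde b'\beta+O(u)m_2.
\end{align*}
The second equation implies $m_2=O(|z'|+|b'\beta|)$. In each equation the error can therefore be absorbed in the coefficient of the larger term on the right. So the new gates are again $O(u)$-consistent.

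In both cases we finish by applying Lemma \ref{lem:correction} to the two new gates.
\end{proof}

\begin{teo}[Stable evaluation]\label{teo:evaluation}
Let $\hat L$ and $\hat W$ be lower and upper unitriangular, in standard form with positive multipliers, and let $k\in[n]$. With $O(n^3)$ operations one computes a floating point vector that is \emph{exactly} $x[p,q]$, for some Pl\"ucker vectors
\begin{align*}
p&\approx_{O(n^5u)}p_k(\hat L), & q&\approx_{O(n^5u)}p_{k-1}(\hat W^\top).
\end{align*}
\end{teo}
\begin{proof}
Regard $\hat W\hat L$ as a product of gates, and move every $F$ gate to the right of every $E$ gate. Each $F$ gate needs arithmetic in at most $2n$ exchanges, so there are $O(n^3)$ such exchanges in all. We arrive at a product $L'U'$, with $L'$ made of $E$ gates and $U'$ of $F$ gates.

Place the vector $e_k$ between $L'$ and $U'$. Complete it to a state by applying the $E$ gates, and by solving backwards through the $F$ gates. All the gates are $3u$-consistent. The entries of $v_0$ after the $k$-th are zero, and its $k$-th entry is not. The entries of $v_N$ before the $k$-th are zero.

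Now perform the exchanges in reverse order by Lemma \ref{lem:exchange}, always from the current coefficients and state. The vectors $v_0$ and $v_N$ never change. At the end the gates are in their original order, and we call $v$ the vector between the $E$ gates and the $F$ gates. Replacing each gate $G_j$ by $\tilde G_j$, we get lower and upper triangular TN matrices with
\begin{align}\label{eq:state}
v&=\tilde Lv_0, & \tilde Wv&=v_N, & \tilde W\tilde L&\approx_\varepsilon\hat W\hat L, & \varepsilon&=O(n^3u).
\end{align}

Let $\Delta$ be the diagonal of $\tilde L$, and put $L^\circ=\Delta^{-1}\tilde L$ and $W^\circ=\tilde W\Delta$. We claim that
\begin{align}\label{eq:factors}
L^\circ&\approx_{O(n^2\varepsilon)}\hat L, & W^\circ&\approx_{O(n^2\varepsilon)}\hat W.
\end{align}
Let $G=W^\circ L^\circ$, and let $I$ consist of the last $m$ indices. By triangularity, for every $m$-set $J$,
\begin{align*}
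L^\circ(I,J)&=\frac{G(I,J)}{G(I,I)}, & W^\circ(J,I)&=G(J,I).
\end{align*}
The same identities hold for $\hat W\hat L$, which is totally positive. The first one shows that $p_m(\Omega L^{\circ\top}\Omega)\approx_{2\varepsilon}p_m(\Omega\hat L^\top\Omega)>0$ for all $m$. Lemma \ref{lem:calculus}(3) gives the claim for $L^\circ$. The second one shows that $W^\circ=W_1D$, where the entries of the diagonal matrix $D$ are related to $1$ by $\approx_{2\varepsilon}$, and $W_1$ is unitriangular with $p_m(\Omega W_1\Omega)\approx_{2\varepsilon}p_m(\Omega\hat W\Omega)>0$. The same lemma gives the claim for $W^\circ$.

By \eqref{eq:state}, the nonzero vector $\Delta^{-1}v$ lies in the span of the first $k$ columns of $L^\circ$, and is annihilated by the first $k-1$ rows of $W^\circ$. By \eqref{eq:factors} and Proposition \ref{pro:line}, its first entry is nonzero. Each entry of $\Delta$ is a product of fewer than $n$ coefficients, which we know within $\approx_{3u}$. We compute $\Delta^{-1}v$ and divide by its first entry. The result is exactly a multiple of $\Theta\Delta^{-1}v$, where $\Theta$ is diagonal with entries related to $1$ by $\approx_{O(nu)}$. So it equals $x[p,q]$ for $p=p_k(\Theta L^\circ)$ and $q=p_{k-1}(\Theta^{-1}W^{\circ\top})$.
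\end{proof}

\section{Accurate eigenvector theorem}

We can now assemble the preceding results.

\begin{teo}[Accurate eigenvectors]\label{teo:main}
Let $A$ be an oscillatory matrix, given by a standard form, or by any word of length at most $4n^2$, with floating point parameters. Put $\delta_k\coloneqq n^5u/\gamma_k$ and $\delta\coloneqq\max_k\delta_k$. Each error bound below holds when the $\delta_k$ or $\delta$ in it is less than an absolute constant. The statements on positivity and sign changes hold whatever the gaps.
\begin{enumerate}
\item With $O(n^3+n^2\log(1/u))$ operations one computes $\hat L$ and $\hat W$. They define the matrix $\hat X=\hat L\hat V^{-1}$ of Proposition \ref{pro:LV}. Both $\hat L$ and $\hat V$ are TN with positive multipliers, and the $k$-th column of $\hat X$ has exactly $k-1$ sign changes. The multipliers of the factors of the eigenvector matrix $LV^{-1}$ are obtained with relative errors $O(\delta)$ for $L$ and $O(n^2\delta)$ for $V$.
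\item With $O(n^3)$ further operations in total, one computes floating point vectors $\hat z_k$ and $\check x_k$ for all $k\in[n]$. The vector $\check x_k$ has exactly $k-1$ sign changes, and
\begin{align*}
\sin\angle(\hat z_k,z_k)&=O(\delta_k), & \sin\angle(\check x_k,x_k)&=O(\kappa_k\delta_k),
\end{align*}
where $z_k$ is the $k$-th Schur vector.
\item For any given $k$, with $O(n^3)$ further operations one computes a floating point vector $\hat x_k$ with exactly $k-1$ sign changes, such that
\begin{align}\label{eq:entrywise}
|\hat x_k(i)-x_k(i)|&=O(\delta_k)\,\omega_k(i),\quad i\in[n], & \sin\angle(\hat x_k,x_k)&=O(\kappa_k\delta_k).
\end{align}
The $k$-th column of $\hat X$, divided by its first entry, also satisfies \eqref{eq:entrywise}.
\end{enumerate}
\end{teo}
\begin{proof}
Theorems \ref{teo:flag} and \ref{teo:residual} give
\begin{align}\label{eq:forward}
p_j(\hat L)&\approx_{O(\delta_k)}\xi_j, & p_j(\hat W^\top)&\approx_{O(\delta_k)}\eta_j, & j&\in\{k-1,k\},
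\end{align}
the cases $j=0$ and $j=n$ being trivial. By Propositions \ref{pro:LV} and \ref{pro:line}, the $k$-th column of $\hat X$ is a nonzero multiple of $x[p_k(\hat L),p_{k-1}(\hat W^\top)]$. Part (3), and the qualitative claims in (1), now follow from Theorem \ref{teo:evaluation} and Propositions \ref{pro:LV}, \ref{pro:line} and \ref{pro:vector}.

Lemma \ref{lem:calculus}(3) bounds the errors in the multipliers of $\hat L$, and gives $\hat W\hat L\approx_{O(n^2\delta)}WL$. We bring $\hat W\hat L$ to standard form. By \eqref{eq:initial}, each multiplier of the upper factor is a quotient of a bounded number of minors of the product. This completes (1).

For (2) we first orthonormalize $\hat L$ by Koev's $QR$ algorithm \cite{Koev07}. Start from $M_0=\hat L$. Write $M_s=E_i(t)M'$, where $t$ is the first nonzero multiplier of the lower factor. With $r=\sqrt{1+t^2}$ we have $E_i(t)=\Gamma_sN$, where $\Gamma_s$ is a plane rotation and $N$ differs from $\Id$ by the block $\left[\begin{smallmatrix}r&t/r\\0&1/r\end{smallmatrix}\right]$. Lemma \ref{lem:update} gives $M_{s+1}\approx_{O(nu)}NM'$, with one more zero multiplier in its lower factor. After at most $n(n-1)/2$ steps the matrix is upper triangular. Let $Z=\Gamma_0\Gamma_1\cdots$. By Lemma \ref{lem:calculus}(4), the projectors on the spans of the first $j$ columns of $Z$ and of $\hat L$ differ by $O(n^3u)$. Accumulating the rotations commits an error $O(n^3u)$, cf.\ \cite[Chapter 19]{Higham}. In view of \eqref{eq:forward}, we can take the computed columns of $Z$ as the $\hat z_k$.

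Let $Z'$ be obtained in the same way from $\hat W^\top$. Triangularize $Z^\top Z'$ by plane rotations, one row at a time: the first $k-1$ entries of row $k$ are annihilated by means of the preceding rows. Just after row $k$ has been treated, let $c^\top$ be row $k$ of the product of the rotations used so far. It is a unit vector supported on $[k]$, and $Zc$ is orthogonal to the first $k-1$ columns of $Z'$. In floating point arithmetic these properties hold up to $O(n^3u)$, by the same standard analysis. All the vectors $Zc$ together cost $O(n^3)$. By Proposition \ref{pro:vector}(1), the computed $v=Zc$ is at distance $\tau=O(\kappa_k\delta_k)$ from a unit multiple $x$ of $x_k$.

Finally, among the sequences $s\in\{\pm1\}^n$ with $k-1$ sign changes, choose one that minimizes the sum of $v(i)^2$ over the $i$ with $s(i)v(i)\leqslant0$. Dynamic programming over the position, the last sign and the number of changes does this in $O(nk)$ operations, up to a factor $1+O(nu)$. The minimum is at most $\tau^2$, because the signs of $x$ can be completed to an admissible $s$. Replace these entries of $v$ by $s(i)u$. The resulting vector $\check x_k$ has the signs $s$, and differs from $v$ by at most $2\tau+\sqrt n\,u$.
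\end{proof}

\begin{coro}[Singular vectors]
Let $M$ be a nonsingular TN matrix in standard form, with $M^\top M$ oscillatory. Then Theorem \ref{teo:main} holds for the right singular vectors of $M$, with $\kappa_k\leqslant3$ and with the relative gaps of the squared singular values.
\end{coro}
\begin{proof}
The symmetric matrix $M^\top M$ is a word of length $2n^2$.
\end{proof}

\begin{rem}
For Vandermonde or Cauchy matrices, the parameters of the standard form are computed from the nodes with relative errors $O(nu)$, cf.\ \cite{Koev05}. Such errors do not affect \eqref{eq:residual}, so the theorem applies to the exact matrix.
\end{rem}

\begin{rem}
The powers of $n$ come from adding all rounding errors in the worst case, and we do not claim that they are sharp. The bounds are forward error bounds. We do not claim that $\hat x_k$ is an exact eigenvector of a matrix with nearby parameters. The entrywise bound \eqref{eq:entrywise} for all $n$ explicit vectors costs $O(n^4)$ operations.
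\end{rem}

\section{Weights of multiple Gaussian quadrature}

Gauss quadratures for multiple orthogonal polynomials lead to nonsymmetric banded eigenproblems \cite{CVA}. Consider an $n\times n$ matrix
\[
A=L_1\cdots L_p\,D\,U_q\cdots U_1,\qquad 1\leqslant p,q<n,
\]
where $D$ is positive diagonal, and the $L_a$ and $U_b$ are lower and upper unitriangular bidiagonal matrices with positive off-diagonal entries. This matrix is oscillatory.

\begin{defi}[Basic weights]
For $a\in[p]$, $b\in[q]$ and $k\in[n]$, let
\[
w_k^{b,a}\coloneqq e_1^\top U_{b-1}\cdots U_1\,(\Pi_k-\Pi_{k-1})\,L_1\cdots L_{a-1}\,e_1.
\]
\end{defi}

Branquinho, Foulqui\'e-Moreno and Ma\~nas \cite{BFM} proved that these numbers are positive by passing to the Darboux transformations of $A$, that is, to the cyclic permutations of its factors. Their mixed multiple Gauss quadratures have nodes $\lambda_k$, and their weights are nonnegative combinations of the $w_k^{b,a}$ with coefficients independent of $k$. The same transformations serve for the computation.

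\begin{teo}[Accurate quadrature weights]
All the $w_k^{b,a}$ can be computed with $O\big((p+q)(n^3+n^2\log(1/u))\big)$ operations. The computed values are positive, and have relative error $O(\delta_k)$ whenever $\delta_k$ is less than an absolute constant.
\end{teo}
\begin{proof}
The projector $\Pi_k-\Pi_{k-1}$ has rank one, so $w_k^{b,a}w_k^{1,1}=w_k^{b,1}w_k^{1,a}$. For $B=L_1\cdots L_{a-1}$ we have $e_1^\top B^{-1}=e_1^\top$. Hence $w_k^{1,a}$ is the $(1,1)$ entry of the $k$-th rank one spectral projector of $B^{-1}AB$. Likewise, $w_k^{b,1}$ is that entry for $CAC^{-1}$, with $C=U_{b-1}\cdots U_1$. These matrices are cyclic permutations of the given word, so they are oscillatory and have the eigenvalues of $A$. It is thus enough to compute $w=(\Pi_k-\Pi_{k-1})_{1,1}$ for an arbitrary oscillatory matrix.

Let $G=WL=L'D'V$ be the Gauss factorization. The eigenvector matrix $LV^{-1}$ has inverse $D'^{-1}L'^{-1}W$. With $J_0=\{2,\dots,k\}$, Cramer's rule gives
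\begin{align}\label{eq:weight}
w=\frac{(V^{-1})_{1,k}(L'^{-1})_{k,1}}{D'_{k,k}}=\frac{G([k-1],J_0)\,G(J_0,[k-1])}{G([k-1],[k-1])\,G([k],[k])}.
\end{align}
By the Cauchy--Binet formula, $G([j],[j])=\eta_j^\top\xi_j$ and
\begin{align*}
G([k-1],J_0)&=\sum_{J\not\ni1}\eta_{k-1}(J)\xi_k(J\cup\{1\}), & G(J_0,[k-1])&=\sum_{J\not\ni1}\eta_k(J\cup\{1\})\xi_{k-1}(J).
\end{align*}
All the terms are positive. By \eqref{eq:forward}, replacing $G$ with the computed standard form of $\hat W\hat L$ changes the right side of \eqref{eq:weight} within $\approx_{O(\delta_k)}$. For that standard form we evaluate the middle expression. The first row of $V^{-1}$ and the first column of $L'^{-1}$ are obtained by applying the factors $F_i(-t)$ and $E_i(-t)$ to $e_1^\top$ and $e_1$. The signs alternate at every stage, so there is no cancellation and the relative errors are $O(n^2u)$.
\end{proof}

\end{document}
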